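\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\RR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\Sf}{\Sigma_{\rm free}}

\begin{document}

\title{A Short Proof of the Adiabatic Klein--Gordon Approximation for the Renormalized Nelson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the massless renormalized Nelson model in the limit $\ve\to0$ in which the field becomes classical and slow. Brooks and Mitrouskas showed that, up to times of order $\ve^{-2}$, its dynamics is described in norm by the adiabatic Klein--Gordon equation and a renormalized Bogoliubov evolution, with error $\mathcal O(\ve^{1/10}\ln\frac1\ve)$. We give a short proof of this theorem under the same hypotheses, and improve the error to $\mathcal O(\ve)$. We write down one approximate solution whose defect is small uniformly in the ultraviolet cutoff, and apply Duhamel's formula. The argument needs no dressing transformation and no a priori bound on the true dynamics. The same estimate also renormalizes the Bogoliubov evolution.
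\end{abstract}

\tableofcontents

\section{Introduction}

In the Nelson model \cite{Nel64}, a Schr\"odinger particle is coupled linearly to a scalar quantum field. Its ultraviolet divergence is removed by a logarithmic energy shift. We study the scaling in which each creation and annihilation operator carries a small factor $\ve$. The field is then almost classical, and it needs a time of order $\ve^{-2}$ to change, while the particle moves on times of order one.

Brooks and Mitrouskas \cite{BM25} found the effective dynamics on the long time scale. The particle stays in the ground state of the potential created by the classical field. That field solves a wave equation whose source is the ground state density, and its quantum fluctuations follow a quadratic Hamiltonian. Their main theorem justifies this picture in norm. The purpose of this paper is to prove it by a simpler method, which also gives a better rate. We first introduce the three evolutions that enter the statement, with the conventions of \cite{BM25}.

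\subsection{The Nelson Hamiltonian}

Let $\mathscr H=L^2(\RR^3_x)\otimes\mathcal F$, where $\mathcal F$ is the bosonic Fock space over $L^2(\RR^3_k)$, with vacuum $\Omega$ and number operator $N$. We write
\[
p=-i\nabla_x,\quad \omega(k)=|k|,\quad H_f=\mathrm d\Gamma(\omega),\quad \phi(f)=a^*(f)+a(f),\quad W(f)=e^{a^*(f)-a(f)} .
\]
For a cutoff $1\le\Lambda<\infty$ and $\ve>0$, put
\begin{equation}
H^\ve_\Lambda=p^2+\ve\,\phi(G_\Lambda)+\ve^2H_f,\qquad G_\Lambda(x,k)=\frac{e^{-ikx}}{|k|^{1/2}}\mathbf 1_{|k|\le\Lambda},\qquad E=E_\Lambda=4\pi\ln\Lambda .
\end{equation}
The operator $H_\Lambda^\ve$ is self-adjoint on $\dom(p^2+H_f)$. The renormalized Hamiltonian is defined by Nelson's theorem.

\begin{proposition}[\cite{Nel64,GW18}]\label{prop:Nelson}
For each $\ve>0$ there is a self-adjoint operator $H^\ve$ such that $e^{-it(H^\ve_\Lambda+\ve^2E_\Lambda)}\to e^{-itH^\ve}$ strongly as $\Lambda\to\infty$, for all $t\in\RR$.
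\end{proposition}

This is \cite[Theorem 3.3]{GW18} with dispersion $\ve^2|k|$ and form factor $\ve|k|^{-1/2}$. The counterterm there is $4\pi\ve^2\ln(1+\ve^{-2}\Lambda)$, and its difference from $\ve^2E_\Lambda$ converges. We use the proposition only in the last step of the proof, at fixed $\ve$, and we need no other property of $H^\ve$.

\subsection{The adiabatic Klein--Gordon equation}

Classical fields belong to the space $\mathfrak h$ with norm $\|(1+\omega)^{1/2}\varphi\|_{L^2}$, which is denoted $\mathfrak h_0\cap\mathfrak h_{1/2}$ in \cite{BM25}. For $\varphi\in\mathfrak h$ let
\begin{equation}
V_\varphi(x)=2\Re\int\frac{e^{ikx}}{|k|^{1/2}}\,\varphi(k)\dd k,\qquad h_\varphi=p^2+V_\varphi,\qquad e(\varphi)=\inf\operatorname{spec}h_\varphi .
\end{equation}
If $e(\varphi)<0$, then $h_\varphi$ has a unique normalized ground state $\psi_\varphi\ge0$. The adiabatic Klein--Gordon equation is
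\begin{equation}\label{eq:aKG}\tag{aKG}
i\partial_t\varphi_t=\omega\varphi_t+\sigma(\psi_{\varphi_t}),\qquad \sigma(\psi)(k)=\int\frac{e^{-ikx}}{|k|^{1/2}}\,|\psi(x)|^2\dd x .
\end{equation}
It is understood in integral form, and a solution is required to satisfy $e(\varphi_t)<0$.

\begin{proposition}\label{prop:aKG}
For $\varphi_0\in\mathfrak h$ with $e(\varphi_0)<0$, equation \eqref{eq:aKG} has a unique maximal solution $\varphi\in C(I;\mathfrak h)$, defined on an open interval $I\ni0$.
\end{proposition}

The proof is in Section \ref{sec:aKG}. From now on we fix such a solution and any $T>0$ with $[-T,T]\subset I$. We abbreviate
\[
V_t=V_{\varphi_t},\quad h_t=h_{\varphi_t},\quad e_t=e(\varphi_t),\quad \psi_t=\psi_{\varphi_t},\quad \sigma_t=\sigma(\psi_t),\quad P_t=|\psi_t\rangle\langle\psi_t|,
\]
and let $R_t=(h_t-e_t)^{-1}(1-P_t)$ be the reduced resolvent. We often omit $t$. A dot denotes $\partial_t$, and $f^\Lambda=f\,\mathbf 1_{|k|\le\Lambda}$.

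\subsection{The quantum fluctuations}

With a cutoff, the fluctuations are generated by the quadratic operator on $\mathcal F$
\begin{equation}\label{eq:Bog}
\mathbb H_\Lambda(t)=H_f-\big\langle\psi_t,\phi(G_\Lambda)R_t\,\phi(G_\Lambda)\psi_t\big\rangle_{L^2(\RR^3_x)} .
\end{equation}

\begin{proposition}\label{prop:Bog}
The following statements hold on $[-T,T]$.
\begin{itemize}
\item[(i)] $\mathbb H_\Lambda(t)$ generates a unique unitary evolution $\mathbb U_\Lambda(t)$ with $\mathbb U_\Lambda(0)=1$.
\item[(ii)] As $\Lambda\to\infty$, the operators $e^{-itE_\Lambda}\mathbb U_\Lambda(t)$ converge strongly to a strongly continuous family of unitaries $\mathbb U(t)$.
\end{itemize}
\end{proposition}

We prove (i) in Section \ref{sec:Bog} and (ii) in Section \ref{sec:conclusion}. Propositions \ref{prop:aKG} and \ref{prop:Bog} go back to \cite{BM25}. We include proofs so that no result of that paper is used.

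\section{Main result}

\subsection{Norm approximation}

Let $\mathscr D$ be the dense subspace of all $\chi\in\dom H_f$ for which $(1+H_f)\chi\in\dom N^m$ for every $m$.

\begin{theorem}\label{thm:main}
Let $\varphi_0\in\mathfrak h$ with $e(\varphi_0)<0$, let $[-T,T]$ be contained in the existence interval of the solution of \eqref{eq:aKG}, and put
\begin{equation}\label{eq:mu}
\mu(t)=\int_0^t\Big(\Im\langle\varphi_s,\dot\varphi_s\rangle+\|\omega^{1/2}\varphi_s\|_{L^2}^2+e_s\Big)\dd s .
\end{equation}
For every $\chi\in\mathscr D$ there is a constant $C$, depending only on $\varphi_0$, $T$ and $\chi$, such that
\begin{equation}\label{eq:main}
\Big\|e^{-i\ve^{-2}(tH^\ve-\mu(t))}\big(\psi_0\otimes W(\ve^{-1}\varphi_0)\chi\big)-\psi_t\otimes W(\ve^{-1}\varphi_t)\,\mathbb U(t)\chi\Big\|\le C\ve
\end{equation}
for all $|t|\le T$ and $\ve>0$.
\end{theorem}

The main theorem of \cite{BM25} (Theorem 2.1 there) is the case $\chi=\Omega$, for small $\ve$ and with $C\ve^{1/10}\ln\frac1\ve$ on the right side. Taking the partial trace over $\mathcal F$ shows that the reduced density of the particle is within $\mathcal O(\ve)$ of $P_t$ in trace norm when $\|\chi\|=1$. We do not revisit the result of \cite{BM25} on the reduced density of the field.

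\subsection{Comparison with the literature}

\noindent\textit{The original proof.}
The only earlier proof we know of is that of \cite{BM25}. It applies a Gross transformation with an $\ve$-dependent auxiliary cutoff and bounds the energy of the transformed solution. It then expands the derivative of the squared distance to third order, with repeated integrations by parts in time and a second momentum cutoff. The evolution $\mathbb U(t)$ is constructed separately, from a dressed form of \eqref{eq:Bog}. None of these steps occurs below. All our estimates concern an explicit trial state, and the true dynamics enters only through its unitarity.
\medskip

\noindent\textit{Adiabatic expansions and the polaron.}
Adding correctors to an approximate solution is a standard device of adiabatic theory \cite{Teu03}, and conjugation with Weyl operators goes back to Hepp \cite{Hep74}. For the strongly coupled polaron, which needs no energy renormalization, Frank and Gang \cite{FG17} used a corrected product state on shorter time scales. The Bogoliubov correction on the slow time scale was derived for that model in \cite{Mit21,LMRSS21}.
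\medskip

\noindent\textit{Interior-boundary conditions.}
Our treatment of large momenta is borrowed from Lampart and Schmidt \cite{LS19}; see \cite{Sch19} for massless bosons. They describe the domain of the Nelson Hamiltonian by inverting $1+Sa^*$, where $S$ is the free resolvent and $a^*$ is the creation part of the interaction. They renormalize $aSa^*$ by splitting it into a diagonal and an off-diagonal part, and Lemma \ref{lem:free} is a version of that argument. We make the inversion converge by a modification that depends on the boson number, as Gubinelli and Perkowski \cite{GP20} do, by other means, for the stochastic Burgers generator. What is new here is to take for $S$ the resolvent of the adiabatic problem, so that one formula produces both the adiabatic correctors and the ultraviolet singularity of the wave function.
\medskip

\noindent\textit{Other regimes.}
The partially classical limit of the renormalized model without back-reaction on the field is treated in \cite{GNV06}. A norm approximation in the many-particle mean-field limit is proved in \cite{FLLM26}.

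\subsection{Outline of the paper}

After the classical field is shifted away, the Schr\"odinger equation reads $i\ve^2\partial_t\zeta=\mathcal L\zeta$, up to a term that vanishes as $\Lambda\to\infty$. Here
\begin{equation}\label{eq:calL}
\mathcal L=h-e+\ve\Phi+\ve^2(H_f+E),\qquad \Phi=\phi(G_\Lambda)-\phi(\sigma^\Lambda).
\end{equation}
It therefore suffices to solve this equation up to $\mathcal O(\ve^3)$, uniformly in $\Lambda$. An ordinary expansion $\zeta_0+\ve\zeta_1+\ve^2\zeta_2$ leaves the defect $\ve^3a^*(G_\Lambda)\zeta_2$, which diverges with $\Lambda$. We avoid it by including $\ve a^*(G_\Lambda)$ in the operator that is inverted. The only divergence left is the logarithm that $E$ cancels.

Section \ref{sec:aux} contains the two ultraviolet estimates. Section \ref{sec:aKG} treats the classical solution and its resolvent, and Section \ref{sec:Bog} the fluctuation dynamics with cutoff. In Section \ref{sec:proof} we define the trial state, compute its defect and prove the theorem.

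\section{Auxiliary estimates}\label{sec:aux}

\subsection{Definitions and notation}

The parameters are $|t|\le T$, $\ve\in[0,1]$ and $\Lambda\in[1,\infty)$. Constants implied by $\lesssim$ do not depend on them. We put $\jp=(1+p^2)^{1/2}$ and
\begin{equation}
a=a(G_\Lambda),\qquad \cN=N+1,\qquad M=H_f+\cN^2,\qquad D=1+p^2+\ve^2M .
\end{equation}
The term $\cN^2$ is there to make $\ve D^{-1}a^*$ small, see \eqref{eq:a2}.

A family of bounded operators, or of vectors, is \emph{uniformly $C^1$} if it is continuously differentiable in $t$ with respect to the norm, and if it and its derivative are bounded uniformly in the parameters. For a family of vectors $u$ and a family of operators $A$ we write
\begin{alignat*}{3}
&u\in\cC_r &\quad&\text{if}\quad \cN^mD^{r/2}u &\quad&\text{is uniformly $C^1$ for each $m\in\RR$},\\
&A:r\to r' &&\text{if}\quad \cN^mD^{r'/2}AD^{-r/2}\cN^{-m-j} &&\text{is uniformly $C^1$ for each $m\in\RR$}.
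\end{alignat*}
The fixed number $j\ge0$ is called the \emph{loss}. Its value matters only in Section \ref{sec:Bog}.

If $A:r\to r'$, then $A$ maps $\cC_r$ into $\cC_{r'}$, and $A^*:-r'\to-r$ with the same loss. One may increase $r$ or decrease $r'$. Arrows can be composed, and their losses add. If $A$ changes the boson number by a bounded amount, it suffices to check the definition for $m=0$.

\subsection{Bounds for the creation operator}

The first of the following bounds is of the type used by Frank and Schlein \cite{FS14}.

\begin{lemma}\label{lem:a}
We have
\begin{align}
\|\jp^{-5/4}a^*\cN^{-1/2}\|&\lesssim1,\label{eq:a1}\\
\|\ve D^{-1}a^*\|&\le\sqrt{\pi\ve},\label{eq:a2}\\
\|\jp^{-2}M^{5/8}(a+a^*)M^{-5/8}\jp^{-2}\cN^{-1/2}\|&\lesssim1.\label{eq:a3}
\end{align}
\end{lemma}

\begin{proof}
We use the momentum representation for the particle as well. With $v(k)=|k|^{-1/2}\mathbf 1_{|k|\le\Lambda}$, an $n$-boson vector $\Psi$ is mapped to
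\begin{equation}\label{eq:astar}
(a^*\Psi)(p,k_1,\dots,k_{n+1})=\frac1{\sqrt{n+1}}\sum_{j=1}^{n+1}v(k_j)\,\Psi\big(p+k_j,(k_i)_{i\ne j}\big).
\end{equation}
Let $F,F'$ be multiplication operators, symmetric in the boson momenta. By the triangle inequality, on the $n$-boson sector,
\begin{equation}\label{eq:basic}
\|F'a^*F\|^2\le(n+1)\sup_{p\in\RR^3,\,K\in\RR^{3n}}|F(p,K)|^2\int\frac{|F'(p-k,K,k)|^2}{|k|}\dd k .
\end{equation}
By the rearrangement inequality \cite[Theorem 3.4]{LL01}, the next integral is largest at $p=0$, so
\[
\int\frac{\mathrm dk}{|k|\,((p-k)^2+\lambda)^{r}}\le\frac{2\pi}{(r-1)\lambda^{r-1}}\qquad(r>1,\ \lambda>0).
\]
The choice $r=5/4$, $\lambda=1$ gives \eqref{eq:a1}. The choice $r=2$, $\lambda=1+\ve^2(n+1)^2\ge2\ve(n+1)$ gives \eqref{eq:a2}.

Adding a boson of momentum $k$ multiplies $M$ by a factor between $1$ and $4+|k|$. Moreover, $\langle k\rangle\lesssim\jp\langle p-k\rangle$. Thus for $\theta=\pm5/8$, \eqref{eq:basic} yields
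\[
\|\jp^{-2}M^{\theta}a^*M^{-\theta}\jp^{-2}\cN^{-1/2}\|^2\lesssim\int\frac{(4+|k|)^{5/4}}{|k|\langle k\rangle^4}\dd k<\infty .
\]
The case $\theta=5/8$ and the adjoint of the case $\theta=-5/8$ give \eqref{eq:a3}.
\end{proof}

\subsection{Cancellation of the logarithm}

\begin{lemma}\label{lem:free}
The operator $\Sf=E-aD^{-1}a^*$ satisfies $\Sf:\frac34\to0$ and $\Sf:0\to-\frac34$, with loss $1$.
\end{lemma}

\begin{proof}
The operator is symmetric, independent of $t$, and commutes with $N$. It is therefore enough to show that $\|\Sf D^{-3/8}\|\lesssim n+1$ on the $n$-boson sector. Insert \eqref{eq:astar} twice into $\langle a^*\Psi',D^{-1}a^*\Psi\rangle$, and split the double sum according to whether the two indices agree.
\medskip

\noindent\emph{Equal indices.} These terms, subtracted from $E=\int_{1\le|k|\le\Lambda}|k|^{-3}\dd k$, act as multiplication by
\[
d(p,K)=\int_{|k|\le\Lambda}\frac1{|k|}\left(\frac{\mathbf 1_{|k|\ge1}}{k^2}-\frac1{(p-k)^2+\lambda+\ve^2|k|}\right)\mathrm dk,\qquad \lambda=1+\ve^2\Big(\sum_{j=1}^n|k_j|+(n+2)^2\Big).
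\]
Let $\rho=(p^2+\lambda)^{1/2}$, so that $1\le\rho^2\le4D$. On $|k|\le2\rho$ we estimate the two terms separately, the second by rearrangement, and obtain at most $4\pi\ln(2\rho)+2\pi\ln(1+4\rho^2)$. On $|k|>2\rho$ the second denominator is at least $k^2/4$ and differs from $k^2$ by at most $4\rho|k|$. The integrand is then bounded by $16\rho|k|^{-4}$, whose integral over this region is $32\pi$. Hence $|d|\lesssim1+\ln D\lesssim D^{3/8}$.
\medskip

\noindent\emph{Distinct indices.} By symmetry and $D\ge p^2$, the sum of these $n(n+1)$ terms is bounded in absolute value by
\[
n\int\frac{|\Psi'(p+k,l,K)|\,|\Psi(p+l,k,K)|}{|k|^{1/2}\,p^2\,|l|^{1/2}}\dd p\dd k\dd l\dd K,\qquad K\in\RR^{3(n-1)} .
\]
Substitute $q=p+k+l$. For fixed $q$ and $K$, put $f(k)=|\Psi(q-k,k,K)|$ and $u=|k|^{-1/2}f$, and define $f',u'$ from $\Psi'$ in the same way. The integral over $k$ and $l$ equals $\mathcal Q(u,u'(q-\cdot))$, where
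\[
\mathcal Q(u,u')=\iint\frac{u(k)u'(l)}{|k-l|^2}\dd k\dd l .
\]
This form is positive definite and invariant under Euclidean motions, so the integral is at most $\mathcal Q(u,u)^{1/2}\mathcal Q(u',u')^{1/2}$. We finish with the usual Schur test for Kato's inequality. Since $2u(k)u(l)\le|k||l|^{-2}f(k)^2+|l||k|^{-2}f(l)^2$,
\[
\mathcal Q(u,u)\le\int f(k)^2\,|k|\int\frac{\mathrm dl}{|l|^2|k-l|^2}\dd k=\pi^3\|f\|_{L^2}^2 .
\]
Cauchy--Schwarz in $(q,K)$ now bounds the terms with distinct indices by $\pi^3n\|\Psi'\|\|\Psi\|$.
\end{proof}

\section{Well-posedness and properties of the aKG equation}\label{sec:aKG}

Let $\mathcal V$ be the Banach space of real potentials in $L^2(\RR^3)+L^4(\RR^3)$. Each $V\in\mathcal V$ is a compact operator $H^2\to L^2$ of norm $\lesssim\|V\|_{\mathcal V}$. We use the following textbook facts; see \cite[Chapters XII and XIII]{RS78} and \cite[Theorem 11.8]{LL01}. If the bottom of the spectrum of $p^2+V$ is negative, it is an isolated simple eigenvalue with a positive eigenfunction. The set of such $V$ is open in $\mathcal V$. On this set the eigenvalue and the normalized positive eigenfunction, as an element of $H^2$, depend smoothly on $V$.

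\begin{proof}[Proof of Proposition \ref{prop:aKG}]
The Sobolev embedding $\dot H^{3/4}\subset L^4$ gives
\begin{equation}\label{eq:V4}
\|V_\varphi\|_{L^4}\lesssim\|\omega^{1/4}\varphi\|_{L^2}\le\|\varphi\|_{\mathfrak h}.
\end{equation}
Moreover, $\sigma$ is a bounded quadratic map from $H^2$ to $\mathfrak h$, because the Fourier transform of $|\psi|^2$ is bounded in $L^2\cap L^\infty$ by a constant times $\|\psi\|_{H^2}^2$. So $\varphi\mapsto\sigma(\psi_\varphi)$ is locally Lipschitz on the open set $\{e(\varphi)<0\}\subset\mathfrak h$. Since $e^{-i\omega t}$ is a strongly continuous unitary group on $\mathfrak h$, the contraction principle applies.
\end{proof}

\begin{lemma}\label{lem:classical}
On $[-T,T]$ we have $V\in C^1(\mathcal V)$, $\sigma\in C^1(L^2)$, $\psi\in C^1(H^2)\cap C^2(L^2)$, and $P\dot\psi=0$.
\end{lemma}

\begin{proof}
Since $\overline{\sigma(k)}=\sigma(-k)$, we have $V_{i\sigma}=0$. Thus \eqref{eq:aKG} gives, in the sense of distributions,
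\[
\dot V=V_{-i\omega\varphi}\in C(L^2),\qquad \ddot V=\Delta V-16\pi^3\psi^2\in C(H^{-1}).
\]
Here we used $\omega^{1/2}\varphi\in C(L^2)$ and Plancherel's theorem. It follows that $V\in C^1(\mathcal V)$, and hence that $e\in C^1$, $\psi\in C^1(H^2)$ and $\sigma\in C^1(L^2)$. As $\psi$ is real and normalized, $P\dot\psi=0$.

The operators $h-e+P$ form a $C^1$ family of isomorphisms $H^2\to L^2$, with inverses $R+P$. By duality, $R$ is $C^1$ as an operator $H^{-2}\to L^2$. Differentiating $(h-e)\psi=0$ gives $\dot\psi=-R\dot V\psi$. Because $H^2$ is an algebra, multiplication is continuous from $H^{-2}\times H^2$ to $H^{-2}$. Therefore $\dot V\psi\in C^1(H^{-2})$ and $\dot\psi\in C^1(L^2)$.
\end{proof}

We can now define the resolvent on which the proof is based. Let
\begin{equation}
L=h-e+P+\ve^2M,\qquad S=L^{-1},\qquad b=a-\phi(\sigma^\Lambda),\qquad \Sigma=E-bSa^* .
\end{equation}
Then $\Phi=a^*+b$, and $S$ commutes with $P$ and $N$. We write $S_0=R+P$ for the value of $S$ at $\ve=0$. Since $\sigma^\Lambda(k)=\langle\psi,G_\Lambda(\cdot,k)\psi\rangle$ and $RP=0$, we have
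\begin{equation}\label{eq:PPhiP}
P\Phi P=0,\qquad S_0\Phi P=R(a+a^*)P .
\end{equation}

\begin{lemma}\label{lem:arrows}
The following mapping properties hold.
\begin{itemize}
\item[(i)] With loss $0$: $\ S:r-2\to r$ for $0\le r\le2$.
\item[(ii)] With loss $\frac12$: $\ Sa^*:0\to\frac34$; $\quad bP,\ Pa^*:0\to0$; $\quad bS,\ P\Phi S:-\frac34\to0$.
\item[(iii)] With loss $1$: $\ \Sigma:\frac34\to0$ and $\Sigma:0\to-\frac34$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The operators $h-e+P$ and $\ve^2M$ are nonnegative and commute. So $L$ is self-adjoint on $\dom D$, and
\[
\|L\Psi\|^2\ge\|(h-e+P)\Psi\|^2+\|\ve^2M\Psi\|^2\gtrsim\|D\Psi\|^2 .
\]
Write $L=D+Y$ with $Y=V-e+P-1$. Then $DS$ is uniformly bounded, and it is the inverse of the uniformly $C^1$ family $1+YD^{-1}$. Hence $DS$ is uniformly $C^1$, which is the case $r=2$. The other cases follow by taking adjoints and using the interpolation inequality $\|D^\theta AD^{1-\theta}\|\le\|DA\|^\theta\|AD\|^{1-\theta}$.

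(ii) By \eqref{eq:a1} and $D\ge\jp^2$, we have $a^*:0\to-\frac54$ and $a:\frac54\to0$. By Lemma \ref{lem:classical}, $\phi(\sigma^\Lambda):0\to0$. Each of these has loss $\frac12$, and (i) gives the claims for $Sa^*$ and $bS$. Since $P\jp^{5/4}$ is uniformly $C^1$, \eqref{eq:a1} also gives the claim for $Pa^*$, and by taking the adjoint that for $bP$. Finally, $P\Phi S=(Pa^*)S+P(bS)$.

(iii) The resolvent identity $S=D^{-1}-D^{-1}YS$ gives
\[
\Sigma=\Sf+aD^{-1}Y\,Sa^*+\phi(\sigma^\Lambda)\,Sa^* .
\]
By H\"older's inequality and $H^{3/4}\subset L^4$, we have $Y:\frac34\to-\frac34$ with loss $0$. The middle term is thus the composition
\[
0\xrightarrow{\ Sa^*\ }\tfrac34\xrightarrow{\ Y\ }-\tfrac34\xrightarrow{\ D^{-1}\ }\tfrac54\xrightarrow{\ a\ }0 .
\]
The last term also maps $0\to0$, and both have loss $1$. Lemma \ref{lem:free} covers $\Sf$.
\end{proof}

\section{The quantum fluctuations with cutoff}\label{sec:Bog}

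Define the symmetric operator $\mathbb B_t$ on $\mathcal F$ by $\mathbb H_\Lambda(t)+E=H_f+\mathbb B_t$. By \eqref{eq:PPhiP},
\begin{equation}\label{eq:B}
P\otimes\mathbb B=P(E-\Phi S_0\Phi)P=\Big[P\Sigma P-(Pa^*)(Sa^*)P-(P\Phi S)(bP)\Big]_{\ve=0}.
\end{equation}
At $\ve=0$ we have $D=\jp^2$, and so $P:0\to2$ with loss $0$. Lemma \ref{lem:arrows} therefore shows that
\begin{equation}\label{eq:Bbound}
\cN^m\,\mathbb B\,\cN^{-m-1}\quad\text{is uniformly $C^1$ for each $m$}.
\end{equation}
Given this bound, the construction of the dynamics is routine.

\begin{lemma}\label{lem:eta}
There is a unique unitary propagator $\mathbb V_\Lambda(t,s)$, $|t|,|s|\le T$, such that for $\chi\in\mathscr D$ the function $\eta(t)=\mathbb V_\Lambda(t,s)\chi$ solves $i\dot\eta=(H_f+\mathbb B)\eta$. For fixed $\chi$, $s$ and $m$, the family $\cN^m\eta$ is uniformly $C^1$, and $\cN^mH_f\eta$ is continuous in $t$ and uniformly bounded.
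\end{lemma}

Proposition \ref{prop:Bog}(i) follows, with $\mathbb U_\Lambda(t)=e^{itE_\Lambda}\mathbb V_\Lambda(t,0)$.

\begin{proof}
The truncation $\mathbb B^{(n)}=\mathbf 1_{N\le n}\mathbb B\,\mathbf 1_{N\le n}$ is bounded, self-adjoint and $C^1$ in norm. By the standard theory of such perturbations \cite{Phi53}, $H_f+\mathbb B^{(n)}$ has a unitary propagator $\mathbb V^{(n)}$, and initial data in $\dom H_f$ give $C^1$ solutions that stay in $\dom H_f$. Differentiating the equation weakly, we see that $\eta_n(t)=\mathbb V^{(n)}(t,s)\chi$ satisfies
\begin{equation}\label{eq:etadot}
i\dot\eta_n(t)=\mathbb V^{(n)}(t,s)\big(H_f+\mathbb B^{(n)}_s\big)\chi+\int_s^t\mathbb V^{(n)}(t,\tau)\,\dot{\mathbb B}^{(n)}_\tau\eta_n(\tau)\dd\tau .
\end{equation}

The operator $\mathbb B$ changes the boson number by at most two. Conjugation with $\cN^m$ therefore multiplies its blocks on the $j$-boson sector by factors $1+\mathcal O(1/(j+1))$. By \eqref{eq:Bbound}, $\cN^m\mathbb B^{(n)}\cN^{-m}-\mathbb B^{(n)}$ is thus bounded uniformly in $n$, $t$ and $\Lambda$, and Gr\"onwall's inequality gives
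\begin{equation}\label{eq:Gronwall}
\sup_n\|\cN^m\mathbb V^{(n)}(t,s)\cN^{-m}\|\lesssim1 .
\end{equation}
Also by \eqref{eq:Bbound}, $\cN^m(\mathbb B-\mathbb B^{(n)})\cN^{-m-2}$ and its time derivative have norm $\mathcal O(1/n)$. Duhamel's formula then shows that $\cN^m\mathbb V^{(n)}(t,s)\cN^{-m-2}$ converges in norm as $n\to\infty$, uniformly in $t$ and $s$. This defines the unitary propagator $\mathbb V_\Lambda$.

By \eqref{eq:etadot} and \eqref{eq:Gronwall}, $\cN^m\eta_n$ converges in $C^1$, with bounds independent of $\Lambda$. Then $\cN^mH_f\eta_n=\cN^m(i\dot\eta_n-\mathbb B^{(n)}\eta_n)$ converges uniformly as well, and $\eta$ has the stated properties. Uniqueness holds because the scalar product of any weak solution with any of these solutions is constant in time.
\end{proof}

\section{Proof of the norm approximation}\label{sec:proof}

Fix $\chi\in\mathscr D$ and $|s|\le T$, and let $\eta(t)=\mathbb V_\Lambda(t,s)\chi$. Constants may now depend on $\chi$ and $s$.

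\subsection{The trial state}

By Lemma \ref{lem:arrows}(i) and \eqref{eq:a2}, the operator $X=\ve Sa^*=(SD)(\ve D^{-1}a^*)$ maps $0\to0$ with loss $0$, and $\|X\|\lesssim\sqrt\ve$. We restrict $\ve$ to an interval $(0,\ve_0]$ on which $\|X\|\le\frac12$. Since $X^j$ creates exactly $j$ bosons, $\|\cN^mX^j\cN^{-m}\|\le(j+1)^{|m|}2^{-j}$. The Neumann series and the formula for the derivative of an inverse give
\begin{equation}\label{eq:Neumann}
(1+\ve Sa^*)^{-1}:0\to0 .
\end{equation}

We set
\begin{equation}\label{eq:defs}
\zeta_0=\psi\otimes\eta,\qquad \zeta_1=-S\Phi\zeta_0,\qquad g=(i\partial_t-H_f-E)\zeta_0-b\zeta_1,
\end{equation}
and define the trial state by
\begin{equation}\label{eq:trial}
\zeta=\zeta_0+\ve w,\qquad w=(1+\ve Sa^*)^{-1}(\zeta_1+\ve Sg).
\end{equation}
The definition of $w$ can be written in two other ways:
\begin{gather}
(L+\ve a^*)w=-\Phi\zeta_0+\ve g,\label{eq:w1}\\
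w=\zeta_1+\ve\zeta_2\qquad\text{with}\qquad\zeta_2=S(g-a^*w).\label{eq:w2}
\end{gather}

\begin{lemma}\label{lem:trial}
We have $\zeta_0\in\cC_0$, $\ g\in\cC_{-3/4}$ and $\zeta_1,\zeta_2,w\in\cC_{3/4}$.
\end{lemma}

\begin{proof}
Lemmas \ref{lem:classical} and \ref{lem:eta} give $\zeta_0\in\cC_0$. Using $\zeta_0=P\zeta_0$ and the equation for $\eta$, we write
\[
\zeta_1=-Sa^*\zeta_0-S(bP)\zeta_0,\qquad g=i\dot\psi\otimes\eta+\psi\otimes\mathbb B\eta-\Sigma\zeta_0+(bS)(bP)\zeta_0 .
\]
Lemma \ref{lem:arrows} gives $\zeta_1\in\cC_{3/4}$. Together with $\psi\in C^2(L^2)$ and \eqref{eq:Bbound}, it also gives $g\in\cC_{-3/4}$. Then $Sg\in\cC_{5/4}$, so $w\in\cC_0$ by \eqref{eq:Neumann}. Finally, $\zeta_2=Sg-Sa^*w\in\cC_{3/4}$, and $w\in\cC_{3/4}$ by \eqref{eq:w2}.
\end{proof}

For fixed $\ve$ and $\Lambda$, the operators $a^*$ and $b$ are bounded relative to $\cN^{1/2}$. Hence $Lw$ is a continuous $\mathscr H$-valued function of $t$ by \eqref{eq:w1}, and so is $D\zeta$. The computations below are therefore identities between vectors of $\mathscr H$.

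\subsection{The defect}

\begin{proposition}\label{prop:defect}
With $\mathcal L$ as in \eqref{eq:calL}, we have $\|(\mathcal L-i\ve^2\partial_t)\zeta\|\lesssim\ve^3$.
\end{proposition}

\begin{proof}
From $(h-e)\zeta_0=0$ and the definition of $g$,
\[
(\mathcal L-i\ve^2\partial_t)\zeta_0=\ve\Phi\zeta_0-\ve^2g-\ve^2b\zeta_1 .
\]
From $\mathcal L=(L+\ve a^*)-P+\ve b+\ve^2(E-\cN^2)$ and \eqref{eq:w1},
\[
(\mathcal L-i\ve^2\partial_t)\,\ve w=-\ve\Phi\zeta_0+\ve^2g-\ve Pw+\ve^2bw+\ve^3(E-\cN^2-i\partial_t)w .
\]
We add the two lines. By \eqref{eq:w2}, $b(w-\zeta_1)=\ve(bSg-bSa^*w)$, and the second of these terms combines with $Ew$ to give $\Sigma w$. Thus
\begin{equation}\label{eq:identity}
(\mathcal L-i\ve^2\partial_t)\zeta=-\ve Pw+\ve^3\big(bSg+\Sigma w-\cN^2w-i\dot w\big).
\end{equation}
The bracket is uniformly bounded by Lemmas \ref{lem:arrows} and \ref{lem:trial}.

It remains to show that $\|Pw\|\lesssim\ve^2$. This is where the choice of $\eta$ matters. By \eqref{eq:PPhiP} we have $P\zeta_1=0$, so \eqref{eq:w2} gives
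\begin{equation}\label{eq:Pw}
Pw=\ve SP(g-a^*\zeta_1)-\ve^2S(Pa^*)\zeta_2 .
\end{equation}
The last term is $\mathcal O(\ve^2)$. For the first, $P\dot\psi=0$ and \eqref{eq:B} give $P(i\partial_t-H_f-E)\zeta_0=-P\Phi S_0\Phi\zeta_0$. By the resolvent identity and \eqref{eq:PPhiP}, it follows that
\[
P(g-a^*\zeta_1)=P\Phi(S-S_0)\Phi\zeta_0=-(P\Phi S)\,\ve^2M\,R(a+a^*)\zeta_0 .
\]
Now $P\Phi S:-\frac34\to0$, and $D\ge\ve^2M$ implies $D^{-3/8}\ve^2M\le\ve^{5/4}M^{5/8}$. Since $R\jp^2$ is bounded and commutes with $M$ and $\cN$, we obtain from \eqref{eq:a3} and Lemma \ref{lem:eta} that
\[
\|P(g-a^*\zeta_1)\|\lesssim\ve^{5/4}\big\|\cN^{1/2}\jp^{-2}M^{5/8}(a+a^*)\zeta_0\big\|\lesssim\ve^{5/4}\|\psi\|_{H^2}\|\cN M^{5/8}\eta\|\lesssim\ve^{5/4}.
\]
Inserting this into \eqref{eq:Pw} gives $\|Pw\|\lesssim\ve^2$.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main} and of Proposition \ref{prop:Bog}(ii)]
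The truncated field $\varphi^\Lambda$ belongs to $C^1(L^2)$ and solves $i\dot\varphi^\Lambda=\omega\varphi^\Lambda+\sigma^\Lambda$. Define $\mu_\Lambda$ as in \eqref{eq:mu}, with $\varphi^\Lambda$ in place of $\varphi$ in the first two terms and with $e$ unchanged. Then $\dot\mu_\Lambda=e-\Re\langle\varphi^\Lambda,\sigma\rangle$ converges uniformly to $\dot\mu$. Let
\[
\mathcal W_\Lambda(t)=e^{-i\ve^{-2}\mu_\Lambda(t)}\,W(\ve^{-1}\varphi^\Lambda_t).
\]
This unitary preserves $\dom(p^2+H_f)$, because $\omega\varphi^\Lambda\in L^2$, and it is strongly differentiable on $\dom N$. The standard identities
\[
W(f)^*a_kW(f)=a_k+f(k),\qquad iW(f)^*\partial_tW(f)=\phi(i\dot f)-\Im\langle f,\dot f\rangle
\]
give
\begin{align*}
\mathcal W_\Lambda^*H^\ve_\Lambda\mathcal W_\Lambda&=H^\ve_\Lambda+V_{\varphi^\Lambda}+\ve\phi(\omega\varphi^\Lambda)+\|\omega^{1/2}\varphi^\Lambda\|^2_{L^2},\\
i\ve^2\mathcal W_\Lambda^*\dot{\mathcal W}_\Lambda&=e+\ve\phi(\omega\varphi^\Lambda+\sigma^\Lambda)+\|\omega^{1/2}\varphi^\Lambda\|^2_{L^2}.
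\end{align*}
Subtracting, we find
\begin{equation}\label{eq:shift}
\big(H^\ve_\Lambda+\ve^2E-i\ve^2\partial_t\big)\mathcal W_\Lambda\zeta=\mathcal W_\Lambda\big(\mathcal L-i\ve^2\partial_t-V_{\varphi-\varphi^\Lambda}\big)\zeta .
\end{equation}
By \eqref{eq:V4}, the embedding $H^{3/4}\subset L^4$, and Lemmas \ref{lem:classical} and \ref{lem:trial},
\[
\|V_{\varphi-\varphi^\Lambda}\zeta\|\lesssim\Lambda^{-1/4}\|\varphi\|_{\mathfrak h}\|\jp^{3/4}\zeta\|\lesssim\Lambda^{-1/4}.
\]
With Proposition \ref{prop:defect}, the right side of \eqref{eq:shift} therefore has norm $\lesssim\ve^3+\Lambda^{-1/4}$. We apply Duhamel's formula between the times $s$ and $t$, and use $\|\zeta-\zeta_0\|\lesssim\ve$ at both ends. The result is
\begin{equation}\label{eq:cutoff}
\Big\|\mathcal W_\Lambda(t)^*e^{-i\ve^{-2}(t-s)(H^\ve_\Lambda+\ve^2E_\Lambda)}\,\mathcal W_\Lambda(s)(\psi_s\otimes\chi)-\psi_t\otimes\mathbb V_\Lambda(t,s)\chi\Big\|\le C\big(\ve+\ve^{-2}\Lambda^{-1/4}\big),
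\end{equation}
with $C$ independent of $t$, $\ve$ and $\Lambda$.

Let $\Lambda\to\infty$ at fixed $\ve$. The first vector in \eqref{eq:cutoff} converges, by Proposition \ref{prop:Nelson} and the strong continuity of $f\mapsto W(f)$ on $L^2$. Hence
\[
\limsup_{\Lambda,\Lambda'\to\infty}\|\mathbb V_\Lambda(t,s)\chi-\mathbb V_{\Lambda'}(t,s)\chi\|\le2C\ve .
\]
The left side does not depend on $\ve$, so it vanishes. Since $\mathscr D$ is dense, $\mathbb V_\Lambda(t,s)$ converges strongly for all $t$ and $s$. The adjoints $\mathbb V_\Lambda(s,t)$ converge too, so the limit is unitary. It is strongly continuous in $t$ by the uniform bound on $\dot\eta$ in Lemma \ref{lem:eta}. This proves Proposition \ref{prop:Bog}(ii), with $\mathbb U(t)=\lim_\Lambda\mathbb V_\Lambda(t,0)$.

The limit of \eqref{eq:cutoff} with $s=0$ is now \eqref{eq:main} for $\ve\le\ve_0$. For $\ve>\ve_0$ the bound holds after enlarging $C$, because its left side is at most $2\|\chi\|$.
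\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BM25} M. Brooks and D. Mitrouskas. Adiabatic Klein--Gordon dynamics for the renormalized Nelson model. Preprint (2025), arXiv:2509.14226.

\bibitem{FLLM26} M. Falconi, J. Lampart, N. Leopold, and D. Mitrouskas. Renormalized Bogoliubov theory for the Nelson model. \textit{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 43 (2026), 927--1001.

\bibitem{FG17} R.L. Frank and Z. Gang. Derivation of an effective evolution equation for a strongly coupled polaron. \textit{Anal. PDE} 10 (2017), 379--422.

\bibitem{FS14} R.L. Frank and B. Schlein. Dynamics of a strongly coupled polaron. \textit{Lett. Math. Phys.} 104 (2014), 911--929.

\bibitem{GNV06} J. Ginibre, F. Nironi, and G. Velo. Partially classical limit of the Nelson model. \textit{Ann. Henri Poincar\'e} 7 (2006), 21--43.

\bibitem{GW18} M. Griesemer and A. W\"unsch. On the domain of the Nelson Hamiltonian. \textit{J. Math. Phys.} 59 (2018), 042111. Numbering as in arXiv:1711.10916.

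\bibitem{GP20} M. Gubinelli and N. Perkowski. The infinitesimal generator of the stochastic Burgers equation. \textit{Probab. Theory Related Fields} 178 (2020), 1067--1124.

\bibitem{Hep74} K. Hepp. The classical limit for quantum mechanical correlation functions. \textit{Commun. Math. Phys.} 35 (1974), 265--277.

\bibitem{LS19} J. Lampart and J. Schmidt. On Nelson-type Hamiltonians and abstract boundary conditions. \textit{Commun. Math. Phys.} 367 (2019), 629--663.

\bibitem{LMRSS21} N. Leopold, D. Mitrouskas, S. Rademacher, B. Schlein, and R. Seiringer. Landau--Pekar equations and quantum fluctuations for the dynamics of a strongly coupled polaron. \textit{Pure Appl. Anal.} 3 (2021), 653--676.

\bibitem{LL01} E.H. Lieb and M. Loss. \textit{Analysis}. Second edition, American Mathematical Society, 2001.

\bibitem{Mit21} D. Mitrouskas. A note on the Fr\"ohlich dynamics in the strong coupling limit. \textit{Lett. Math. Phys.} 111 (2021), 45.

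\bibitem{Nel64} E. Nelson. Interaction of nonrelativistic particles with a quantized scalar field. \textit{J. Math. Phys.} 5 (1964), 1190--1197.

\bibitem{Phi53} R.S. Phillips. Perturbation theory for semi-groups of linear operators. \textit{Trans. Amer. Math. Soc.} 74 (1953), 199--221.

\bibitem{RS78} M. Reed and B. Simon. \textit{Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.

\bibitem{Sch19} J. Schmidt. The massless Nelson Hamiltonian and its domain. arXiv:1901.05751 (2019).

\bibitem{Teu03} S. Teufel. \textit{Adiabatic Perturbation Theory in Quantum Dynamics}. Lecture Notes in Mathematics 1821, Springer, 2003.

\end{thebibliography}

\end{document}
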